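\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp exponents in the persistent B\'ezout theorem]{Sharp exponents in the persistent transcendental B\'ezout theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buhovsky, Polterovich, Polterovich, Shelukhin and Stojisavljevi\'c bounded the number of long bars in the degree-zero barcode of an entire self-map of $\C^n$ by the $(2n-1)$-st power of its logarithmic maximum modulus. B\'ezout's theorem suggests the power $n$. We prove that $2n-1$ is optimal, and that a single map of finite order attains it on every large ball. For targets of dimension greater than $n$ the optimal power is $2n$, in each homological degree below $n$.
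\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The transcendental B\'ezout problem and barcodes}
Let $B_r\subset\C^n$ be the closed ball of radius $r$ about the origin. For an entire map $f:\C^n\to\C^m$, put $\mu(f,r)=\max_{B_r}|f|$. Value distribution theory treats $\log\mu(f,r)$ as the degree of $f$ at scale $r$. For $m=n$ one would therefore expect at most about $(\log\mu)^n$ isolated zeros in a ball. Cornalba and Shiffman \cite{CS} showed that for $n\ge2$ there is no bound in terms of $\mu$ at all.

Buhovsky, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c \cite{BPPSS} recovered a bound by ignoring oscillations of $|f|$ below a threshold $\delta$. The most general form of their result concerns the persistence module
\[
t\longmapsto H_q(\{|f|\le t\}\cap B_r),
\]
with coefficients in a fixed field $\F$. Since $|f|^2$ is real analytic, this module has a finite barcode. Let $\cN_{q,\delta}(f,r)$ be the number of its bars of length greater than $\delta$, and let $\cN_\delta=\sum_q\cN_{q,\delta}$.

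\begin{theorem}[{\cite[Theorem 6.2]{BPPSS}}]\label{thm:upper}
Let $f:\C^n\to\C^m$ be entire, with $m\le n$. For $a>1$, $r>0$ and $0<\delta<\mu(f,ar)/2$,
\begin{align}
\cN_{0,\delta}(f,r)&\le C\big(\log(\mu(f,ar)/\delta)\big)^{2n-1},\label{eq:up0}\\
\cN_{\delta}(f,r)&\le C\big(\log(\mu(f,ar)/\delta)\big)^{2n},\label{eq:up}
\end{align}
where $C=C(a,n)$.
\end{theorem}

Estimate \eqref{eq:up} also holds for $m>n$, with essentially the same proof; see Section \ref{sec:upper}.

The product examples of \cite{BPPSS} reach only the B\'ezout exponent $n$. That exponent is shown in \cite{BPPSS} to be correct for islands, the components of $\{|f|\le\delta\}\cap B_r$ which avoid $\partial B_r$. The larger exponents in Theorem \ref{thm:upper} come from real algebraic geometry in $\R^{2n}$. Polynomial maps of degree $k$ depend on only $O(k^n)$ parameters, so one might suspect that these exponents are an artifact of the proof. We show that they are not.

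\subsection{Optimal exponents}
Set
\[
\kappa=\min(n+m-1,\,2n).
\]
All logarithms are natural. The notation $u=\Theta(v)$ means that $u/v$ stays between two positive constants as $r\to\infty$.

\begin{theorem}\label{thm:main}
For each $n\ge1$ there is $\rho_0>0$ with the following property. Given $m\ge1$ and $\rho\ge\rho_0$, there are an entire map $f:\C^n\to\C^m$ and a constant $c>0$ such that $\log\mu(f,r)=\Theta(r^\rho)$ and
\[
\cN_{q,\delta}(f,r)\ge c\,\big(\log\mu(f,r)\big)^{\kappa}
\]
for all sufficiently large $r$, all $0\le q\le n-1$ and all $0<\delta\le\mu(f,r)^c$.
\end{theorem}

The proof is given in Section \ref{sec:global}. The range of $q$ cannot be extended: the sublevel sets are polynomially convex, and so have no homology in degrees $q\ge n$ (see \cite{AN}). Comparison with \eqref{eq:up0} and \eqref{eq:up} gives the exact exponents.

\begin{cor}\label{cor:sharp}
Let $f$ be as in Theorem \ref{thm:main}, and fix $\delta>0$ and $a>1$.
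\begin{enumerate}
\item If $m=n$, then $\cN_{0,\delta}(f,r)=\Theta\big((\log\mu(f,ar))^{2n-1}\big)$.
\item If $m>n$, then $\cN_{q,\delta}(f,r)=\Theta\big((\log\mu(f,ar))^{2n}\big)$ for every $0\le q\le n-1$.
\end{enumerate}
\end{cor}

By Theorem \ref{thm:main}, the B\'ezout exponent fails for barcodes whenever $m\ge2$, in every degree in which bars can occur. It fails at all large radii. Hence it cannot be restored by averaging over $r$, or by removing an exceptional set of radii as one does in Nevanlinna theory.

Along a sequence of intervals of radii, the same behaviour occurs for maps of order zero, the growth class of the Cornalba--Shiffman examples.

\begin{theorem}\label{thm:zero}
For all $n,m\ge1$ there are an entire map $f:\C^n\to\C^m$ with $\log\mu(f,r)=O((\log r)^3)$ and radii $R_j\to\infty$ with the following property. For fixed $a>1$ and $\delta>0$ there is $c>0$ such that
\[
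\cN_{q,\delta}(f,r)\ge c\,\big(\log\mu(f,ar)\big)^\kappa
\]
for all large $j$, all $r\in[R_j,2R_j]$ and all $0\le q\le n-1$.
\end{theorem}

\subsection{Critical points on a sphere}
The exponent $2n-1$ enters \cite{BPPSS} through its Proposition 2.2. For a proper polynomial map $P:\C^n\to\C^n$ of degree at most $D$, that proposition bounds the number of components of the critical set of $|P|^2$ on a sphere by $O(D^{2n-1})$. Whether this exponent can be lowered is left open in \cite[Remark 2.3]{BPPSS}. The answer is negative.

\begin{theorem}\label{thm:poly}
For each $n\ge1$ there is $c>0$ such that the following holds for all large $D$. There is a proper polynomial map $P:\C^n\to\C^n$ of degree $D$ for which the critical set of $|P|^2$ on the unit sphere has at least $cD^{2n-1}$ components that contain a local minimum.
\end{theorem}

\subsection{The construction and earlier work}
A self-map of $\C^n$ of degree $k$ has at most $k^n$ isolated zeros, so the extra bars are made away from the zero set. On the complex quadric $\sum g_j^2=1$ one has the classical identity
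\[
|g|^2=1+2|\im g|^2 .
\]
A map into this quadric therefore attains its minimal norm exactly where it is real. Each additional target dimension lets us impose one real equation.

We use these equations to confine $p=\min(m-1,n)$ of the moduli $|z_j|$ to about $k$ values each. A scalar factor very close to $1$ then pushes the remaining moduli against the boundary sphere. This singles out about $k^p$ real $n$-tori. A still smaller perturbation oscillates about $k^n$ times along each torus. All scales involved are of the form $e^{-O(k)}$, so the bars are visible at the cost $\log(\mu/\delta)=O(k)$. Tori are adapted to all concentric spheres at once, which is why every radius can be treated.

The closest precedent known to us is the family of harmonic polynomials of degree $k$ with $k^2$ zeros found by Wilmshurst \cite{W} and by Bshouty, Hengartner and Suez \cite{BHS}. There the real B\'ezout bound is attained with $O(k)$ parameters, by crossing two families of $k$ nodal lines. Our functions $z^{ik}$ and $z^k$ play the same role. The device of confining the action to a family of lines with one function, and oscillating along them with a much smaller one, appears in \cite{CS} and in Stojisavljevi\'c's examples for harmonic maps \cite{S}. In those papers it is used to defeat the classical zero count, with no need to keep the oscillations above a threshold.

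\subsection{Discussion}
Two problems are not settled here.

\subsubsection{The coarse zero count}
Let $\zeta(f,r,\delta)$ count the components of $\{|f|\le\delta\}\cap B_r$ that contain a zero of $f$. Then $\zeta\le\cN_{0,\delta}$, and \cite[Remark 1.3]{BPPSS} asks for the optimal exponent for $\zeta$. We do not determine it, because our maps have no zeros in the region where the bars are produced. Our results show that an improvement for $\zeta$ cannot come from a better general bound on the barcode, or on the critical points on the sphere.

\subsubsection{The remaining barcode exponents}
For $m=n$ and $1\le q\le n-1$, the optimal exponent lies between $2n-1$ and $2n$. For $m<n$ we have the lower bound $n+m-1$, with no matching upper bound.

\begin{question}
For $m=n$, does \eqref{eq:up} hold with the exponent $2n-1$?
\end{question}

\section*{Organization of the paper}
Section \ref{sec:bars} gives a criterion for the existence of many long bars, and proves \eqref{eq:up} for all $m$. Section \ref{sec:local} constructs a local model. Section \ref{sec:global} approximates and glues these models, and proves Theorems \ref{thm:main}, \ref{thm:zero} and \ref{thm:poly}.

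\section{Counting long bars}\label{sec:bars}

We refer to \cite{PRSZ} for persistence modules and their barcodes.

\subsection{A lower bound}
Let $u:B_r\to\R$ be a continuous function with finite barcode. Fix $q\ge0$ and $\delta>0$. A \emph{$\delta$-test} for $u$ consists of a number $b$, an embedded topological $q$-sphere $Z\subset B_r$, an open set $U\subset\C^n$ and a continuous map $\varphi:\overline U\to\R^q$. Writing
\[
A=\{z\in\overline U\cap B_r:\varphi(z)=0\},
\]
we require:
\begin{enumerate}
\item[(i)] $u\le b$ on $Z$, and $u>b+\delta$ on $A\cap\partial U$;
\item[(ii)] $Z\cap A$ is a single point of $U$, at which $\varphi|_Z$ is a local homeomorphism to $\R^q$.
\end{enumerate}
When $q=0$, the set $Z$ is a pair of points and $A=\overline U\cap B_r$.

\begin{lemma}\label{lem:test}
Suppose that $(b_i,Z_i,U_i,\varphi_i)$, $1\le i\le M$, are $\delta$-tests for $u$, and that $Z_j\cap A_i=\emptyset$ for $i\ne j$. Then the degree-$q$ barcode of $u$ has at least $M$ bars of length at least $\delta$.
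\end{lemma}

\begin{proof}
Order the tests so that $b_1\le\dots\le b_M$, and put $X_i=\{u\le b_i+\delta\}$. By (i), the closed set $A_i\cap X_i$ lies in $U_i$. Excision therefore defines a linear functional
\begin{multline*}
\omega_i:H_q(X_i)\to H_q(X_i,X_i\setminus A_i)\\
\cong H_q\big(X_i\cap U_i,(X_i\cap U_i)\setminus A_i\big)
\xrightarrow{(\varphi_i)_*}H_q(\R^q,\R^q\setminus\{0\})=\F .
\end{multline*}
For $j\le i$ the sphere $Z_j$ lies in $X_i$. We have $\omega_i[Z_i]=\pm1$ by (ii), and $\omega_i[Z_j]=0$ for $j<i$ because $Z_j$ misses $A_i$.

Decompose the persistence module into interval modules, with a generator $e_J$ for each bar $J$. Let $\xi_{Jj}$ be the coefficient of $e_J$ in the class of $Z_j$ at level $b_j$, or zero if $b_j\notin J$. Let $\eta_{iJ}=\omega_i(e_J)$, or zero if $b_i+\delta\notin J$. Then for $j\le i$,
\[
\omega_i[Z_j]=\sum_J\eta_{iJ}\,\xi_{Jj}.
\]
A bar that contributes to this sum contains both $b_j$ and $b_i+\delta$, so it has length at least $\delta$.

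Now form the $M\times M$ matrix with entries $\sum_J\eta_{iJ}\xi_{Jj}$, summing only over bars of length at least $\delta$. It is triangular with nonzero diagonal, so its rank is $M$. Its rank is also at most the number of such bars.
\end{proof}

\subsection{The upper bound for arbitrary targets}\label{sec:upper}
Corollary \ref{cor:sharp} uses \eqref{eq:up} for $m>n$. We check this by the argument of \cite{BPPSS}.

By Cauchy's estimates, some Taylor polynomial $P$ of $f$ satisfies $|f-P|<\delta/4$ on $B_r$ and has degree at most $D$, where $1\le D\le C_a\log(\mu(f,ar)/\delta)$. Add to $|P|^2$ a generic real affine function whose values on $B_r$ lie in $(0,\delta^2/16)$, and call the sum $h$. By Sard's theorem, $h$ and $h|_{\partial B_r}$ are Morse, and $h$ has no critical point on $\partial B_r$.

We have $\big|\sqrt h-|f|\big|<\delta/2$ on $B_r$. By the stability theorem, $\cN_\delta(f,r)$ is at most the total number of bars of $\sqrt h$. Morse theory bounds this by the number of critical points of $h$ and of $h|_{\partial B_r}$. These are nondegenerate solutions of $\nabla h=0$ and of the Lagrange multiplier system, respectively. By B\'ezout's theorem there are at most $3(2D)^{2n}$ of them, which proves \eqref{eq:up}.

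\section{The local model}\label{sec:local}

From now on $p=\min(m-1,n)$, so that $\kappa=n+p$. Unless stated otherwise, constants depend only on $n$, and $k$ is an integer that is large in terms of $n$.

\subsection{Definition of the model}
Put $r_0=\sqrt{2n}$ and $\ell=\log(8n)$. Fix an integer $N$ with $2^N>e^{2\ell}$, and put $\theta_0=\pi/(2N)<1$. Consider the annular sectors
\begin{align*}
K&=\{e^w:|\re w|\le\ell,\ |\im w|\le\theta_0\},\\
\Omega&=\{e^w:|\re w|<\ell+1,\ |\im w|<1\}.
\end{align*}
On $\Omega^n$ we use the coordinates $w_j=\log z_j=s_j+i\theta_j$. Set $E=e^{(\ell+2)k}$. Then $k\le E$, and on $\Omega^n$ the moduli of $e^{kw_j}$ and $e^{ikw_j}$ lie between $E^{-1}$ and $E$.

Define holomorphic functions on $\Omega^n$ by
\begin{gather*}
g_j=E^{-2}e^{ikw_j}\quad(1\le j\le p),\qquad
g_0=\Big(1-\sum_{j=1}^pg_j^2\Big)^{1/2},\\
h=-\sum_{j>p}w_j-E^{-6}\sum_{j=1}^ne^{kw_j}.
\end{gather*}
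The square root is the branch close to $1$. It exists because $|g_j|\le E^{-1}$ for $j\ge1$. Since $p+1\le m$, we may form the $\C^m$-valued maps
\[
g=(g_0,g_1,\dots,g_p,0,\dots,0),\qquad G_k=E^{23}\exp(E^{-14}h)\,g .
\]
For large $k$,
\begin{equation}\label{eq:size}
\tfrac12E^{23}\le|G_k|\le2E^{23}\quad\text{on }\Omega^n.
\end{equation}

\begin{prop}\label{prop:local}
There are $c>0$ and $k_0$ with the following property. Let $k\ge k_0$, and let $f:\C^n\to\C^m$ be an entire map with $|f-G_k|\le1$ on $K^n$. Then for all $r\in[r_0,2r_0]$ and $0\le q\le n-1$,
\[
\cN_{q,e^k}(f,r)\ge c\,k^{n+p}\qquad\text{and}\qquad\mu(f,r)\ge e^k .
\]
\end{prop}

Nothing is assumed about $f$ outside $K^n$. The rest of this section proves the proposition.

\subsection{The model near a torus}
Fix $r\in[r_0,2r_0]$, and let
\[
v\in\big(\tfrac\pi k\Z\cap[-1,0]\big)^p .
\]
For $p=0$ there is exactly one such $v$, the empty tuple. We attach to $v$ a point $s^*\in\R^n$.

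If $p=n$, take $s^*=v$. If $p<n$, take $s^*=(v,t,\dots,t)$, where $t$ is determined by
\[
\sum_{j\le p}e^{2v_j}+(n-p)e^{2t}=r^2 .
\]
Since $2n\le r^2\le8n$, we have $0\le t\le\ell/2$. The torus $\{s=s^*\}$ lies inside $B_r$ when $p=n$, and on $\partial B_r$ when $p<n$.

Write
\begin{gather*}
y=s-s^*,\qquad a_j=e^{ks_j^*}\in[E^{-1},E],\\
T(\theta)=\sum_{j=1}^na_j(1-\cos k\theta_j),\qquad
\Phi_v=-\sum_{j>p}s_j^*-E^{-6}\sum_{j=1}^na_j .
\end{gather*}
Then $|G_k|=E^{23}\exp(E^{-14}\Phi)$, where
\begin{equation}\label{eq:Phi}
\Phi=E^{14}\log|g|-\sum_{j>p}s_j-E^{-6}\sum_{j=1}^ne^{ks_j}\cos k\theta_j .
\end{equation}

\begin{lemma}\label{lem:torus}
At points of $K^n$ with $y=0$ we have $\Phi=\Phi_v+E^{-6}T$. At points of $K^n\cap B_r$ with $\max_j|y_j|\le1/k$ we have
\[
\Phi\ge\Phi_v+E^{-6}T+\tfrac14|y|^2-2nE^{-8}.
\]
\end{lemma}

\begin{proof}
We estimate the three terms of \eqref{eq:Phi} in turn.

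The real part of $\sum_{j=0}^pg_j^2=1$ reads $|\re g|^2-|\im g|^2=1$. Hence $|g|^2=1+2|\im g|^2$. For $1\le j\le p$ we have $kv_j\in\pi\Z$, and so
\[
|\im g_j|=E^{-2}e^{-k\theta_j}|\sin ky_j| .
\]
If $y=0$, then $g_1,\dots,g_p$ are real, hence so is $g_0$, and $|g|=1$. This proves the first assertion.

Now let $\max_j|y_j|\le1/k$. Then $|\im g_j|\ge\frac12kE^{-3}|y_j|$ for $1\le j\le p$. Since $|\im g|^2\le\frac12$, we get
\begin{equation}\label{eq:one}
E^{14}\log|g|\ge\tfrac12E^{14}|\im g|^2\ge E^8\sum_{j\le p}y_j^2 .
\end{equation}

Next we claim that, at points of $B_r$,
\begin{equation}\label{eq:two}
-\sum_{j>p}y_j\ge\tfrac12|y|^2-2\sum_{j\le p}|y_j| .
\end{equation}
For $p=n$ the left side is zero and the right side is nonpositive. For $p<n$, membership in $B_r$ means that
\[
\sum_{j\le p}e^{2(v_j-t)}(e^{2y_j}-1)+\sum_{j>p}(e^{2y_j}-1)\le0 .
\]
As $v_j\le0\le t$, each term of the first sum is at least $-2|y_j|$. As $|y_j|\le1/4$, each term of the second sum is at least $2y_j+y_j^2$. Therefore
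\[
-\sum_{j>p}y_j\ge\tfrac12\sum_{j>p}y_j^2-\sum_{j\le p}|y_j|,
\]
and \eqref{eq:two} follows because $\frac12y_j^2\le|y_j|$.

Finally, the mean value theorem gives
\begin{equation}\label{eq:three}
|e^{ks_j}-a_j|\le kE|y_j|\le E^2|y_j| .
\end{equation}

Substituting \eqref{eq:one}--\eqref{eq:three} into \eqref{eq:Phi}, we obtain
\begin{multline*}
\Phi-\Phi_v-E^{-6}T\\
\ge\tfrac14|y|^2+\sum_{j\le p}\big(E^8y_j^2-2|y_j|\big)
+\sum_{j=1}^n\big(\tfrac14y_j^2-E^{-4}|y_j|\big).
\end{multline*}
Completing the square shows that each expression in parentheses is at least $-E^{-8}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}\label{sec:tests}
On each torus, the minima of $T$ form a cubical lattice. Our spheres will be boundaries of $(q+1)$-dimensional cubes of this lattice. The highest point of such a sphere is the centre of a face. We let the set $A$ pass through this point along the remaining directions, in which $\Phi$ rises.

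The tests are indexed by pairs $(v,\tau)$, with $v$ as above and
\[
\tau\in\big(\tfrac{4\pi}k\Z\cap[0,\theta_0/2]\big)^n .
\]
The number of pairs is at least
\[
(k/\pi)^p\,(\theta_0k/8\pi)^n\ge ck^{n+p}.
\]

Fix a pair and put $x_j=k(\theta_j-\tau_j)$, so that $T=\sum_ja_j(1-\cos x_j)$. Choose $j_0\in\{1,\dots,q+1\}$ for which $a_{j_0}$ is least, and let $I=\{1,\dots,q+1\}\setminus\{j_0\}$. Define
\[
Z=\big\{y=0,\ (x_1,\dots,x_{q+1})\in\partial[0,2\pi]^{q+1},\ x_j=0\text{ for }j>q+1\big\}.
\]
Let $U$ be the box
\[
|y_j|<1/k\ \text{ for all }j,\qquad
|x_j-\pi|<1\ \text{ for }j\in I,\qquad
|x_j|<1\ \text{ for }j\notin I,
\]
and let $\varphi=(x_j-\pi)_{j\in I}$. For large $k$, both $Z$ and $\overline U$ lie in $K^n$. Also $Z\subset B_r$, so \eqref{eq:size} already gives $\mu(f,r)\ge e^k$.

\smallskip\noindent\emph{Condition} (ii).
At a point of $Z\cap A$ we have $x_j=\pi$ for $j\in I$. This forces $x_{j_0}\in\{0,2\pi\}$, and $|x_{j_0}|\le1$ leaves only $x_{j_0}=0$. So $Z\cap A$ is the centre of $U$. Near this point, $Z$ is the face $\{x_{j_0}=0\}$, on which $\varphi$ is a coordinate chart.

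\smallskip\noindent\emph{Condition} (i).
Put
\[
T_0=2\sum_{j\in I}a_j,\qquad\beta=\Phi_v+E^{-6}T_0 .
\]
On $Z$, only the first $q+1$ terms of $T$ can be nonzero, and at least one of them vanishes. By the choice of $j_0$ we get $T\le T_0$. Hence $\Phi\le\beta$ on $Z$, by Lemma \ref{lem:torus}.

On $A$ we have $T\ge T_0$. At a point of $A\cap\partial U$, either $|y_j|=1/k$ for some $j$, or $|x_j|=1$ for some $j\notin I$. In the second case $T\ge T_0+(1-\cos1)E^{-1}$. Since $1-\cos1>1/3$, Lemma \ref{lem:torus} gives, for large $k$,
\[
\Phi\ge\beta+\min\Big(\frac1{4k^2},\,(1-\cos1)E^{-7}\Big)-2nE^{-8}\ge\beta+\tfrac13E^{-7}
\]
on $A\cap\partial U$.

Let $b'=E^{23}\exp(E^{-14}\beta)$. This is the value of $|G_k|$ at the centre of $U$, so $b'\ge E^{23}/2$. We have shown that $|G_k|\le b'$ on $Z$, and that
\[
|G_k|\ge b'\big(1+\tfrac13E^{-21}\big)\ge b'+\tfrac16E^2\quad\text{on }A\cap\partial U .
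\]
Now $|f-G_k|\le1$ on $K^n$, and $E^2/6>2e^k+2$. Therefore $(b'+1,Z,U,\varphi)$ is a $2e^k$-test for $|f|$ on $B_r$.

\smallskip\noindent\emph{Disjointness}.
Let $Z'$ be the sphere of another pair $(v',\tau')$. If $v'\ne v$, then $|y_j|\ge\pi/k$ on $Z'$ for some $j\le p$. If $\tau'\ne\tau$, then some $x_j$ takes its values on $Z'$ in $4\pi l+[0,2\pi]$, for an integer $l\ne0$. This interval misses $[-1,\pi+1]$. In both cases $Z'\cap\overline U=\emptyset$.

\smallskip
Lemma \ref{lem:test} now provides at least $ck^{n+p}$ bars of length at least $2e^k$ in degree $q$. \qed

\section{Polynomial and entire examples}\label{sec:global}

\subsection{Polynomial approximation}
We use two classical facts.

The first is Bernstein's inequality. If a ball is dilated about its centre by a factor $t\ge1$, the maximum modulus of a polynomial map of degree at most $D$ grows by a factor of at most $t^D$.

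The second is the Bernstein--Walsh theorem \cite[Chapter IV]{Walsh}. Let $L\subset\C$ be compact with connected complement, let $W\supset L$ be open, and let $d\ge1$. Then there are $C,\gamma>0$ such that, for every bounded holomorphic function $u$ on $W^d$ and every $D$, some polynomial $Q$ of degree at most $D$ satisfies
\begin{equation}\label{eq:BW}
\sup_{L^d}|u-Q|\le Ce^{-\gamma D}\sup_{W^d}|u| .
\end{equation}
The case $d>1$ follows from the case $d=1$ by approximating each kernel in the iterated Cauchy formula.

Apply \eqref{eq:BW} to the components of $G_k$. By \eqref{eq:size}, there are polynomial maps $Q_k$ with
\begin{equation}\label{eq:Q}
|Q_k-G_k|\le\tfrac14\ \text{ on }K^n,\qquad\deg Q_k\le Ck,\qquad\mu(Q_k,1)\le e^{Ck}.
\end{equation}
The last bound follows from Bernstein's inequality, because $K^n$ contains a ball.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $m=n$, so that $p=n-1$. Take $k=\lfloor(D-1)/C\rfloor$, with $C$ as in \eqref{eq:Q}. For small $\epsilon>0$, the map
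\[
P=Q_k+\epsilon(z_1^D,\dots,z_n^D)
\]
has degree $D$, is proper, and satisfies $|P-G_k|\le1$ on $K^n$.

Use the tests of Section \ref{sec:tests} with $q=0$ and $r=r_0$. Their boxes $U$ are pairwise disjoint, and there are at least $ck^{2n-1}$ of them. In each box, $|P|$ is smaller at the centre than anywhere on $\partial U\cap B_r$. Hence the minimum of $|P|$ on $\overline U\cap B_r$ is attained at a point $z\in U$.

By \eqref{eq:size}, $P(z)\ne0$. A proper polynomial self-map of $\C^n$ is open, so $z$ cannot be an interior point of $B_r$. Thus $z$ is a local minimum of $|P|^2$ on $\partial B_r$.

By Sard's theorem, $|P|$ is constant on the component of the critical set through $z$. That component therefore misses $\partial U$, and so lies in $U$. Different boxes thus give different components. A dilation takes $\partial B_r$ to the unit sphere.
\end{proof}

\subsection{Gluing the models}
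Let $\lambda=2e^{2\pi i/N}$. We shall place a model on each of the sets $\lambda^\nu K^n$. The sectors $\lambda^\nu K$, $\nu\in\Z$, are pairwise disjoint. Indeed, two of them have disjoint ranges of arguments unless their indices agree modulo $N$. In that case they have disjoint ranges of moduli, since $2^N>e^{2\ell}$.

For a polynomial map $P$, let $\sigma_\nu(P)$ be the least $S\ge1$ such that $\deg P\le S$ and $\mu(P,2^\nu)\le e^S$. By Bernstein's inequality,
\begin{equation}\label{eq:sigma}
\sigma_{\nu+j}(P)\le(1+j)\,\sigma_\nu(P)\qquad(j\ge0).
\end{equation}
Put $\varepsilon=e^{-\ell-1}$. The next lemma inserts one more model and barely disturbs the earlier ones. Its cost is linear in $\sigma_\nu$, which is what will give finite order.

\begin{lemma}\label{lem:step}
There is $\Lambda=\Lambda(n)\ge1$ with the following property. For every polynomial map $P:\C^n\to\C^m$, every $\nu\in\Z$ and every large $k$, there is a polynomial map $\widetilde P$ such that:
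\begin{enumerate}
\item $|\widetilde P(\lambda^\nu z)-G_k(z)|\le\frac12$ for $z\in K^n$;
\item $|\widetilde P-P|\le e^{-k}$ on $B_{\varepsilon2^\nu}$, and on $\lambda^jK^n$ for all $j<\nu$;
\item $\sigma_\nu(\widetilde P)\le\Lambda\,(\sigma_\nu(P)+k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling we may assume that $\nu=0$. Put $S=\sigma_0(P)+k$ and
\[
K^-=\{\xi\in\C:|\xi|\le\varepsilon\}\cup\bigcup_{j<0}\lambda^jK .
\]
All but finitely many of these sectors lie in the disc. Thus $K^-$ is compact, and it is disjoint from $K$.

The union of the disc with the sectors that meet it is star-shaped. So $K\cup K^-$ is a finite disjoint union of compact sets, none of which separates the plane. Its complement is therefore connected.

Apply \eqref{eq:BW} to the function equal to $1$ near $K$ and to $0$ near $K^-$. For every $D$ we get a polynomial $\chi$ of degree at most $D$ with
\[
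|\chi-1|\le Ce^{-\gamma D}\ \text{ on }K,\qquad|\chi|\le Ce^{-\gamma D}\ \text{ on }K^- .
\]
Define
\[
\widetilde P(z)=P(z)+\chi(z_1)\big(Q_k(z)-P(z)\big).
\]
All the sets in (1) and (2) lie in the ball of radius $\sqrt n\,e^\ell$. On this ball $|Q_k-P|\le e^{CS}$, by \eqref{eq:Q} and Bernstein's inequality. On the sets in (2) we have $z_1\in K^-$, and on $K^n$ we have $z_1\in K$. Hence (1) and (2) hold if $D=\lceil C'S\rceil$ with $C'$ large enough.

Bernstein's inequality also gives $|\chi|\le e^{CD}$ on the unit disc. Both $\deg\widetilde P$ and $\log\mu(\widetilde P,1)$ are therefore at most a constant times $S$, which is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $\rho_0$ by $2^{\rho_0}=4\Lambda$. Let $\rho\ge\rho_0$ and $k_\nu=\lceil2^{\rho\nu}\rceil$. In this proof, constants may also depend on $\rho$.

Choose $\nu_0\ge1$ so large that Proposition \ref{prop:local} and Lemma \ref{lem:step} apply to $k_\nu$ for all $\nu\ge\nu_0$, and that $\sum_{\nu\ge\nu_0}e^{-k_\nu}\le\frac12$. Start from $f_{\nu_0-1}=0$. For $\nu\ge\nu_0$, obtain $f_\nu$ from $f_{\nu-1}$ by Lemma \ref{lem:step}, with parameters $\nu$ and $k_\nu$.

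By property (2), the maps $f_\nu$ converge locally uniformly to an entire map $f$. Properties (1) and (2) give
\begin{gather}
|f(\lambda^\nu z)-G_{k_\nu}(z)|\le1\quad\text{for }z\in K^n,\label{eq:near}\\
|f-f_\nu|\le\tfrac12\quad\text{on }B_{\varepsilon2^\nu}.\label{eq:tail}
\end{gather}

Let $S_\nu=\sigma_\nu(f_\nu)$. By property (3) and \eqref{eq:sigma}, we have $S_\nu\le\Lambda(2S_{\nu-1}+k_\nu)$. Since $2^\rho\ge4\Lambda$, it follows that
\[
2^{-\rho\nu}S_\nu\le\tfrac12\,2^{-\rho(\nu-1)}S_{\nu-1}+2\Lambda .
\]
By induction, $S_\nu\le4\Lambda\,2^{\rho\nu}$. Together with \eqref{eq:tail}, this proves that $\log\mu(f,r)=O(r^\rho)$.

Every large $r$ lies in $[2^\nu r_0,2^{\nu+1}r_0]$ for some $\nu\ge\nu_0$, and then $k_\nu$ is comparable to $r^\rho$. Multiplication by $\lambda^\nu$ maps $B_{2^{-\nu}r}$ onto $B_r$. By \eqref{eq:near}, Proposition \ref{prop:local} applies to $z\mapsto f(\lambda^\nu z)$. It gives
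\[
\mu(f,r)\ge e^{k_\nu},\qquad
\cN_{q,\delta}(f,r)\ge c\,k_\nu^{\kappa}
\]
for $0\le q\le n-1$ and $0<\delta\le e^{k_\nu}$. Thus $\log\mu(f,r)$, $k_\nu$ and $r^\rho$ are all comparable, and the theorem follows after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
We repeat the construction along a sparse sequence of indices. Start from $f_0=0$ and a large $\nu_1$. Obtain $f_j$ from $f_{j-1}$ by Lemma \ref{lem:step}, with $\nu=\nu_j$ and $k=\nu_j^2$. Then put $S_j=\sigma_{\nu_j}(f_j)$ and choose an integer $\nu_{j+1}\ge\max(2\nu_j,S_j)$.

By \eqref{eq:sigma}, $\sigma_{\nu_{j+1}}(f_j)\le2\nu_{j+1}^2$. Hence $S_j\le3\Lambda\nu_j^2$ for all $j$. As before, the limit $f$ is entire and satisfies \eqref{eq:near} at each index $\nu_j$, with $k=\nu_j^2$. Moreover, $|f-f_j|\le\frac12$ on $B_{\varepsilon2^{\nu_{j+1}}}$. Bernstein's inequality now gives
\begin{equation}\label{eq:slow}
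\log\mu(f,r)\le C\nu_j^2\big(1+\log^+(2^{-\nu_j}r)\big)
\end{equation}
for $\varepsilon2^{\nu_j}\le r\le\varepsilon2^{\nu_{j+1}}$. In particular, $\log\mu(f,r)=O((\log r)^3)$.

Put $R_j=2^{\nu_j}r_0$, and let $r\in[R_j,2R_j]$ with $j$ large. Then \eqref{eq:slow} gives $\log\mu(f,ar)\le C_a\nu_j^2$, while Proposition \ref{prop:local} gives $\cN_{q,\delta}(f,r)\ge c\,\nu_j^{2\kappa}$. These two bounds prove the theorem.
\end{proof}

\end{document}
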